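# Worst-case hardness of approximating restricted isometry constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koiran and Zouzias showed that restricted isometry constants are hard to approximate if planted cliques are hard to detect. We prove three worst-case results. First, it is NP-hard to approximate $\delta_k$ within any factor below 3. Second, under the randomized Almost-Exponential Time Hypothesis, it is hard to distinguish $\delta_{gk}\le 1/g$ from $\delta_k\ge 1-1/g$, where $g$ is almost polynomial in the dimension. Third, under the same hypothesis, the elementary $\sqrt k$-approximation is optimal up to a factor $(\log k)^\zeta$, for every $\zeta>0$.

## 1. Introduction

A vector is *$k$-sparse* if it has at most $k$ nonzero entries. For a real matrix $\Phi$ and a positive semidefinite matrix $W$, let
$$\delta_k(\Phi)=\max_x\big|\|\Phi x\|^2-1\big|,\qquad \lambda_k(W)=\max_x x^TWx,$$
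where $x$ ranges over $k$-sparse unit vectors. The first quantity is the *restricted isometry constant*. Computing the second is *sparse PCA*.

For rationals $0<\alpha<1\le\beta$, an instance $(\Phi,k)$ has *shape* $(\alpha,\beta)$ if $\Phi$ is $M\times\lceil M^\beta\rceil$ and $k=\lfloor M^\alpha\rfloor$.

### Previous results

**From average-case hypotheses.** Koiran and Zouzias [KZ] ruled out every constant-factor approximation of $\delta_k$, for $k=M^\alpha$, under a planted clique hypothesis. In their instances $\delta_k\to0$ in both cases. They left open whether one can distinguish $\delta_k=o(1)$ from $\delta_k>0.1$. Hardness of certification for random matrices was later shown under a planted dense subgraph hypothesis [WBP] and in the low-degree model [DKWB].

**From the Small-Set Expansion Hypothesis.** Natarajan and Wu [NW] showed that, for every constant $g$, it is hard to distinguish $\delta_{gk}\le1/g$ from $\delta_k\ge1-1/g$. Chan, Papailiopoulos and Rubinstein [CPR] ruled out every constant factor for sparse PCA.

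**From P ≠ NP.** Exact computation of $\delta_k$ is NP-hard [BDMS, TP]. The best gap result I know of is due to Weed [W]: for every $\delta\in(0,1)$ there are *some* $c_1,c_2>1$ for which it is NP-hard to distinguish $\delta_{c_1k}\le\delta$ from $\delta_k>c_2\delta$. His constants are extremely close to 1. Similarly, sparse PCA is NP-hard to approximate within some constant slightly above 1 [CPR].

Bhattiprolu [B] recently proved almost-polynomial hardness for the $\ell_1\to\ell_2$ distortion of a subspace. That result does not give a gap for $\delta_k$. Low distortion keeps a subspace from being very close to a sparse vector, whereas small $\delta_k$ requires the kernel to be nearly orthogonal to all sparse vectors when $\Phi$ is a projection.

### New results

**Theorem 1.** *Fix rationals $\delta\in(0,1)$, $C\ge1$ and $0<\zeta<2/C$. Given a rational square matrix $\Phi$ and an integer $k$, it is NP-hard to distinguish*
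$$\delta_{Ck}(\Phi)\le\delta\qquad\text{from}\qquad\delta_k(\Phi)\ge(1+2/C-\zeta)\,\delta .$$
*Under randomized reductions this holds for every fixed shape. In particular, $\delta_k$ is NP-hard to approximate within any factor below 3. Moreover, $\lambda_k$ is NP-hard to approximate within any factor below 2.*

For example, it is NP-hard to distinguish $\delta_k\le0.34$, which is below the classical recovery threshold $\sqrt2-1$, from $\delta_k>1$. The theorem also allows an arbitrarily large constant gap in the order.

The next two theorems use the randomized form of the hypothesis in [M]. We do not assume ETH itself; see [MIT] on its status.

**Randomized Almost-ETH.** For every $\zeta>0$, no bounded-error randomized algorithm decides 3SAT with $m$ clauses in time $2^{O(m^{1-\zeta})}$.

**Theorem 2.** *Assume randomized Almost-ETH. Fix a shape and $\zeta\in(0,1)$, and let $g=2^{(\log M)^{1-\zeta}}$. On instances of that shape, no randomized polynomial-time algorithm distinguishes between:*

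- *$\delta_{gk}(\Phi)\le1/g$;*
- *some $k$-sparse unit vector has $\|\Phi x\|^2\le1/g$, so that $\delta_k(\Phi)\ge1-1/g$.*

*The same holds for distinguishing $\lambda_{gk}(W)\le1/g$ from $\lambda_k(W)\ge1-1/g$, for $M\times M$ matrices $0\preceq W\preceq I$. For any constant $g>2$, it suffices to assume that 3SAT has no randomized $2^{O(m^{0.81})}$-time algorithm.*

This gives the inapproximability conclusion of [KZ], for all the orders considered there, from a worst-case hypothesis about 3SAT. It settles their open case under that hypothesis. It also raises both gaps in [NW] from constant to almost polynomial.

**Theorem 3.** *The constant $\delta_k$ can be approximated within a factor $\sqrt k$ in polynomial time. Under randomized Almost-ETH, for every $\zeta>0$, no randomized polynomial-time algorithm approximates it within a factor $O(\sqrt k/(\log k)^\zeta)$.*

The algorithm is elementary (compare [CPR]). The new part is the lower bound. A ratio $k^{1/2-o(1)}$ can be extracted from the reduction in [KZ], but that needs planted clique.

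**What is not proved.** NP-hardness for every constant factor remains open. Almost-ETH is not known to be comparable with the planted clique or Small-Set Expansion hypotheses. Measured against the dimension, our factors are subpolynomial, whereas planted clique gives polynomial factors.

## 2. Conventions and reshaping

"YES" and "NO" refer to the instance being reduced. YES instances produce matrices with large $\delta_k$. Some matrices below have irrational entries. All our bounds have at least inverse-polynomial slack in the output dimension, so rational approximations suffice.

Note that $\delta_j(\Phi_0\oplus I)=\delta_j(\Phi_0)$ for every $j$.

**Lemma 4.** *Fix a shape. Let $\Phi_0$ be $N_0\times N_0$, and let $k=N_0^{1-o(1)}$, $K=k^{1+o(1)}$ and $\eta=k^{-o(1)}<1$. In randomized polynomial time one can construct $\Phi$ such that $(\Phi,k)$ has the given shape and, with probability $1-o(1)$,*
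$$\|\Phi x\|^2=(1\pm\eta)\,\|(\Phi_0\oplus I)x\|^2\quad\text{for all $K$-sparse }x.$$

*Proof.* Let $M=\lceil k^{1/\alpha}\rceil$ and $N=\lceil M^\beta\rceil$. Then $\lfloor M^\alpha\rfloor=k$, and $N\ge N_0$ for large $N_0$. Put $\Phi=R(\Phi_0\oplus I_{N-N_0})$, where $R$ is $M\times N$ with independent uniform entries $\pm M^{-1/2}$.

By the standard concentration and net argument [BDDW], $R$ preserves squared norms within $1\pm\eta$ on a fixed subspace of dimension at most $K$, except with probability $2\cdot9^Ke^{-c\eta^2M}$. Take a union bound over the at most $N^K$ supports. ∎

## 3. NP-hardness: proof of Theorem 1

We start from the following published result.

**Fact 5** (Briët, Regev and Saket [BRS, §3], following [GRSW]). *For every $\xi>0$ there is an $L$ such that, given a rational subspace $U\subseteq(\mathbb R^L)^n$, it is NP-hard to distinguish:*

- *YES: $U$ contains a tuple $(e_{a_1},\dots,e_{a_n})$ of standard basis vectors.*
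- *NO: $\sum_v\|u_v\|_\infty\le\xi\sqrt n\,\|u\|_2$ for all $u=(u_1,\dots,u_n)\in U$.*

This is the completeness and soundness of their reduction from Smooth Label Cover, over the reals, with the identity map $\ell_2^L\to\ell_\infty^L$ as the test operator.

### 3.1 A gadget with many scales

We map basis vectors to almost $0/1$-valued functions. Vectors with no large coordinate are mapped to functions whose mass is spread over many different magnitudes. (Dyadic sampling rates are also used, for a different test, in [B].)

Fix an integer $T$. For $j\in[T]$, let $p_j=2^{-j}$ and let $\mu_j$ be the $p_j$-biased product measure on $\{0,1\}^L$. On $\Omega=[T]\times\{0,1\}^L$ define a measure $\nu$, and for $u\in\mathbb R^L$ a function $Zu$, by
$$\nu(j,z)=\frac{\mu_j(z)}{Tp_j},\qquad (Zu)(j,z)=\sum_a u_a(z_a-p_j).$$
Since $z_a$ has mean $p_j$ and variance $p_j(1-p_j)$ under $\mu_j$,
$$\int(Zu)^2d\nu\le\|u\|_2^2,\quad\int z_a\,d\nu=1,\quad\int z_a\,Ze_a\,d\nu\ge1-\frac1T,\quad\int|Ze_a|\,d\nu\le2.\tag{1}$$

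**Lemma 6.** *Let $y:\Omega\to[-1,1]$ and $s=\int|y|\,d\nu$. For every $u\in\mathbb R^L$,*
$$\Big|\int y\,Zu\,d\nu\Big|\le14\sqrt{s/T}\,\|u\|_2+2^{T+1}\|u\|_\infty .$$

*Proof.* We may assume $\|u\|_2=1$ and $s>0$. Write $u=u'+u''$, where $u'$ keeps the entries with $u_a^2>2^{-T}$. There are at most $2^T$ such entries, so by (1) the contribution of $u'$ is at most $2^{T+1}\|u\|_\infty$.

For the other part, independence gives
$$\mathbb E_{\mu_j}(Zu'')^4\le3p_j^2+p_j\sum_a(u''_a)^4\le4p_j^2 .$$
Put $\rho_j=sTp_j$. Then $\mathbb E_{\mu_j}|y(j,\cdot)|^{4/3}\le\min(1,\rho_j)$. By Hölder's inequality, scale $j$ contributes at most
$$\frac{\sqrt{2p_j}}{Tp_j}\min(1,\rho_j)^{3/4}=\sqrt{2s/T}\,\min\big(\rho_j^{-1/2},\rho_j^{1/4}\big).$$
The $\rho_j$ form a geometric sequence of ratio $1/2$. So these minima sum to at most $(1-2^{-1/2})^{-1}+(1-2^{-1/4})^{-1}<9.8$, and $9.8\sqrt2<14$. ∎

**Lemma 7.** *For every $\eta\in(0,1/4)$, given a rational $N_0\times N_0$ matrix $0\preceq B\preceq I$ and an integer $k=\Theta(N_0)$, it is NP-hard to distinguish:*

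- *YES: some $0/1$ vector $y$ with $k$ ones has $y^TBy\ge(1-\eta)k$.*
- *NO: $y^TBy\le\eta(k+\|y\|_1)$ whenever $\|y\|_\infty\le1$.*

*Proof.* We will choose $T$ first and then $\xi$, which determines $L$. Let $q=T2^{TL}$, so that every $q\nu(j,z)$ is an integer. Create $q\nu(j,z)$ coordinates for each triple $(v,j,z)\in[n]\times\Omega$. For $u\in(\mathbb R^L)^n$, let $\mathcal Zu$ take the value $(Zu_v)(j,z)$ on these coordinates. By (1), $\|\mathcal Z\|^2\le q$.

Let $P_U$ be the orthogonal projection onto $U$, and set
$$k=nq,\qquad B=\mathcal ZP_U\mathcal Z^T/q.$$
Then $0\preceq B\preceq I$, and
$$\sqrt{y^TBy}=q^{-1/2}\max\{\langle y,\mathcal Zu\rangle:u\in U,\ \|u\|_2\le1\}.$$

In the YES case take $y(v,j,z)=z_{a_v}$ and $u_v=e_{a_v}/\sqrt n$. By (1), $y$ has $k$ ones and $y^TBy\ge(1-1/T)^2k$.

In the NO case, average $y$ over the coordinates of each triple. This gives functions $y_v:\Omega\to[-1,1]$ with
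$$\langle y,\mathcal Zu\rangle=q\sum_v\int y_v\,Zu_v\,d\nu,\qquad\sum_v\int|y_v|\,d\nu\le\|y\|_1/q.$$
Lemma 6, Cauchy–Schwarz and Fact 5 give
$$\sqrt{y^TBy}\le14\sqrt{\|y\|_1/T}+2^{T+1}\xi\sqrt k .$$
Choose $T$ large and then $\xi$ small. ∎

### 3.2 Completing the proof

Let $K=\lfloor Ck\rfloor$ and
$$W=B+\mathbf 1\mathbf 1^T/K.$$
In the YES case the vector $y/\sqrt k$ shows that $\lambda_k(W)\ge1+1/C-\eta$.

In the NO case, let $x$ be a $K$-sparse unit vector. Write $x=x'+x''$, where $x'$ keeps the entries of magnitude above $\eta^{-1/4}K^{-1/2}$. There are at most $\eta^{1/2}K$ such entries, so
$$|\mathbf 1^Tx|/\sqrt K\le\|x''\|+\eta^{1/4}.$$
Lemma 7, applied to $y=\eta^{1/4}\sqrt K\,x''$, gives $x''^TBx''\le2\eta^{1/2}$. Hence
$$\sqrt{x^TBx}\le\|x'\|+\sqrt2\,\eta^{1/4}.$$
Since $\|x'\|^2+\|x''\|^2=1$, the triangle inequality in $\mathbb R^2$ yields
$$\lambda_K(W)\le b:=(1+3\eta^{1/4})^2 .$$
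With $C=1$ and $\eta$ small, this proves the claim about sparse PCA.

Now take $\delta'<\delta$, and let $\Phi$ be a Cholesky factor of the positive definite matrix
$$(1-\delta')I+2\delta'W/b .$$
In the NO case $\delta_K(\Phi)\le\delta'$. In the YES case
$$\delta_k(\Phi)\ge\delta'\big(2(1+1/C-\eta)/b-1\big).$$
The right side tends to $(1+2/C)\delta$ as $\eta\to0$ and $\delta'\to\delta$. This proves the theorem for square matrices. Lemma 4, with a small constant error, gives every shape. ∎

## 4. Almost-polynomial gaps: proof of Theorem 2

We build a space $V$ of low-degree functions on $\{\pm1\}^n$. In the YES case, some function in $V$ is concentrated on a small set. In the NO case, every function in $V$ has negligible mass even on much larger sets. We then sample the cube to obtain a matrix of subexponential size.

The size trade-off is in the spirit of birthday repetition [AIM]. The analysis refines the entropy approach to Faber–Krahn and uncertainty inequalities on the cube [S, PS].

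### 4.1 A gap system of equations

**Lemma 8.** *There is a rational constant $\gamma\in(0,1)$ with the following property. A 3SAT formula with $m$ clauses can be mapped in polynomial time to a $\{0,\pm1\}$ matrix $A$ with $n=m^{1+o(1)}$ columns, $O(n)$ rows, and $O(1)$ nonzero entries per row and column, such that:*

- *YES: $A\sigma=0$ for some $\sigma\in\{\pm1\}^n$.*
- *NO: for all $v\in\mathbb R^n$,*
$$\|v\|_1\le\sqrt n\,\big((1-\gamma)\|v\|_2+\|Av\|_2\big).\tag{2}$$

*Proof.* Dinur's PCP theorem [D] gives a formula with $m\,\mathrm{polylog}\,m$ clauses. It is satisfiable in the YES case, and in the NO case every assignment falsifies a constant fraction of its clauses.

Use $\pm1$ variables. Encode a clause by the equation $\ell_1+\ell_2+\ell_3+z+y+y'=0$, where $z$ is global and $y,y'$ are private to the clause. By sign symmetry we may take $z=-1$. The equation is then solvable in $y,y'$ exactly when some literal $\ell_i$ equals $+1$.

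As in [PY], give each occurrence of a variable its own copy. Equate the copies along a bounded-degree graph of edge expansion at least 1. Replacing all copies by their majority value does not increase the number of violated equations. So in the NO case $\|A\sigma\|^2\ge\gamma_0n$ for all sign vectors $\sigma$, where $\gamma_0\in(0,1)$ is a rational constant.

Fix an integer constant $L\ge\max(1,\|A\|^2)$. Given $v$, let $\sigma$ be its sign vector and put $y=\sigma-A^TA\sigma/L$. Then
$$\|y\|^2\le n-\|A\sigma\|^2/L\le(1-\gamma_0/L)\,n,\qquad \|v\|_1=\langle y,v\rangle+\langle A\sigma,Av\rangle/L .$$
Cauchy–Schwarz gives (2) with $\gamma=\gamma_0/(2L)$. ∎

### 4.2 The space $V$

Fix a rational $\theta\in(0,1/10)$ and put
$$\varepsilon=1/\lceil n^\theta\rceil,\qquad\tau=\gamma\varepsilon^4/10,\qquad\kappa=2\varepsilon^2-\tfrac23\varepsilon^4,\qquad G=2^{\lceil\varepsilon^{10}n\rceil}.$$
Throughout, $n$ is large. A quantity is *negligible* if it is at most $\exp(-\Omega(\varepsilon^9n))$. Such a quantity is $G^{-\omega(1)}$.

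Give $\{\pm1\}^n$ the uniform measure $\mu$. Write $f(a)=\mathbb E_if+a_i\partial_if$, where neither $\mathbb E_if$ nor $\partial_if$ depends on $a_i$. Let $\nabla f=(\partial_if)_i$. For each row $c$ of $A$ let $D_c=\sum_iA_{ci}\partial_i$, and define
$$H=\sum_i\partial_i^*\partial_i+\varepsilon\sum_cD_c^*D_c,\qquad\text{so that}\qquad\langle f,Hf\rangle=\mathbb E\|\nabla f\|_2^2+\varepsilon\,\mathbb E\|A\nabla f\|_2^2 .$$

We use three properties of $H$.

1. It is a sum of $\Theta(n)$ positive semidefinite terms of norm $O(1)$. Each term acts on $O(1)$ coordinates, and each coordinate occurs in $O(1)$ terms. In particular $0\preceq H\preceq\Lambda nI$ for a constant $\Lambda\ge1$.
2. It is a combination of the operators $\partial_i^*\partial_j$. So applying it enlarges a support by Hamming distance at most 2.
3. Each $\partial_i^*\partial_j$ preserves the Fourier levels, and $H\succeq dI$ on level $d$.

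Let $V$ be the span of the eigenvectors of $H$ with eigenvalue at most $w=(\varepsilon^2+\tau)n$, and let $P$ be the orthogonal projection onto $V$. By property 3, $V$ lies in the span of the characters of degree at most $w$. The number of these characters is
$$D\le(n+1)^w=\exp(O(\varepsilon^2n\log n)).$$

Write $\operatorname{Ent}(h)=\mathbb E[h\ln h]-\mathbb Eh\,\ln\mathbb Eh$.

**Lemma 9.** *Let $f(a)=u+da$ on $\{\pm1\}$, with $u^2+d^2=1$. Then*
$$\operatorname{Ent}(f^2)\le2d^2-\tfrac23d^4,$$
*and the two sides differ by $O(d^6)$ as $d\to0$.*

*Proof.* Put $t=d^2$ and $x=4t(1-t)$. Since $f^2=1+2uda$,
$$\operatorname{Ent}(f^2)=\sum_{j\ge1}b_jx^j,\qquad b_j=\frac1{2j(2j-1)} .$$
The first two terms give the asymptotic statement.

Let $t_*=\min(t,1-t)=(1-\sqrt{1-x})/2$. Then $t_*^2=t_*-x/4=\sum_{j\ge2}c_jx^j$, where $c_2=1/16$ and $c_{j+1}/c_j=(2j-1)/(2j+2)$. We have $b_2=\frac43c_2$ and
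$$\frac{b_{j+1}}{b_j}=\frac{2j}{2j+1}\cdot\frac{c_{j+1}}{c_j}.$$
So $b_j\le\frac43c_j$ for all $j\ge2$. Therefore $\operatorname{Ent}(f^2)\le x/2+\frac43t_*^2\le2t-\frac23t^2$. ∎

### 4.3 Completeness

**Lemma 10.** *In the YES case, some unit $f\in V$ has all but a negligible part of its squared norm on a set of measure at most $p:=e^{-(\kappa-\tau)n}$.*

*Proof.* Let $A\sigma=0$, and consider the unit vector
$$F(a)=\prod_i\big(\sqrt{1-\varepsilon^2}+\varepsilon\sigma_ia_i\big).$$

*$F$ is concentrated on a small set.* Under the product measure $F^2\mu$, the variable $\ln F^2$ is a sum of $n$ independent bounded terms. By Lemma 9 each has mean $\kappa+O(\varepsilon^6)$. By Hoeffding's inequality, the set $\{F^2\ge1/p\}$ carries all but $\exp(-\Omega(\tau^2n))$ of the squared norm of $F$. By Markov's inequality its uniform measure is at most $p$.

*$F$ has low energy.* We have $\mathbb E(\partial_iF)^2=\varepsilon^2$, and pointwise $\partial_iF=(\varepsilon\sigma_i+O(\varepsilon^2))F$. Since $A\sigma=0$, every entry of $A\nabla F$ is $O(\varepsilon^2)F$. Hence
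$$E_0:=\langle F,HF\rangle=(\varepsilon^2+O(\varepsilon^5))\,n\le w-\tau n/2 .$$

*$F$ is close to $V$.* We use a standard moment bound for product states (compare [A]). By property 1, write $H-E_0I=\sum_{j=1}^Jh_j$ with $J=\Theta(n)$, $\|h_j\|=O(1)$ and $\langle F,h_jF\rangle=0$. Each term shares coordinates with at most $\Delta=O(1)$ terms, including itself.

Expand $\langle F,(H-E_0I)^{2\ell}F\rangle$ into words of length $2\ell$, where $2\ell\Delta\le J$. Join two positions of a word if their terms share a coordinate. Since $F$ is a product, a word with an isolated position contributes zero. Every other word has a spanning forest with at most $\ell$ roots.

To specify such a word, choose the set of roots (at most $4^\ell$ ways), a term for each root ($J$ ways), and a parent and a term for each other position (at most $2\ell\Delta$ ways). So there are at most $4^\ell J^\ell(2\ell\Delta)^\ell$ such words. Thus, for a constant $C_0$,
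$$\langle F,(H-E_0I)^{2\ell}F\rangle\le(C_0\ell n)^\ell .$$
Taking $\ell=\lfloor\tau^2n/(8C_0)\rfloor$ gives
$$\|F-PF\|^2\le\frac{(C_0\ell n)^\ell}{(\tau n/2)^{2\ell}}\le2^{-\ell},$$
which is negligible. Take $f=PF/\|PF\|$. ∎

### 4.4 Soundness

**Lemma 11.** *In the NO case, every $f$ supported on a set of measure at most $e^{-(\kappa-5\tau)n}$ satisfies $\langle f,Hf\rangle\ge(\varepsilon^2+2\tau)\,n\,\|f\|^2$.*

*Proof.* For $s\ge0$ we have
$$s^4-3\varepsilon^2s^2+2\varepsilon^3s=s(s-\varepsilon)^2(s+2\varepsilon)\ge0 .$$
Combining this with Lemma 9 and homogeneity, for all real $u,d$,
$$\operatorname{Ent}\big((u+da)^2\big)\le(2-2\varepsilon^2)d^2+\tfrac43\varepsilon^3|d|\sqrt{u^2+d^2}\le\lambda d^2+\tfrac43\varepsilon^3|d|\;\mathbb E|u+da|.$$
Here $\lambda=2-2\varepsilon^2+\frac43\varepsilon^3\in[1,2]$, and we used $\sqrt{u^2+d^2}\le|d|+|u|$ and $|u|\le\mathbb E|u+da|$.

Let $\|f\|=1$. Entropy is subadditive on product spaces [BLM, Ch. 4]: $\operatorname{Ent}(f^2)\le\sum_i\mathbb E\operatorname{Ent}_i(f^2)$. Hence
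$$\operatorname{Ent}(f^2)\le\lambda\,\mathbb E\|\nabla f\|_2^2+\tfrac43\varepsilon^3\,\mathbb E\big[\,|f|\,\|\nabla f\|_1\big].$$

Put $t_1=\mathbb E\|\nabla f\|_2^2/n$, $t_2=\mathbb E\|A\nabla f\|_2^2/n$ and $t=t_1+\varepsilon t_2=\langle f,Hf\rangle/n$. Apply (2) to $\nabla f(a)$ at every point $a$, and then Cauchy–Schwarz:
$$\frac{\operatorname{Ent}(f^2)}n\le\lambda t_1+\tfrac43\varepsilon^3\big((1-\gamma)\sqrt{t_1}+\sqrt{t_2}\big)\le\lambda t+\tfrac43(1-\gamma)\varepsilon^3\sqrt t+\varepsilon^5 .$$
The last step uses $\frac43\varepsilon^3\sqrt{t_2}\le\varepsilon t_2+\varepsilon^5$.

If $t\le\varepsilon^2+2\tau$, the right side is at most
$$\kappa+4\tau-\tfrac43\gamma\varepsilon^4+O(\varepsilon^5)\le\kappa-9\tau .$$
But Jensen's inequality gives $\operatorname{Ent}(f^2)\ge\ln(1/\mu(\operatorname{supp}f))\ge(\kappa-5\tau)n$, a contradiction. ∎

A Combes–Thomas type argument turns this small energy gap into an exponentially small overlap.

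**Lemma 12.** *In the NO case, if $f\in V$ is a unit vector and $\mu(S)\le e^{-(\kappa-4\tau)n}$, then $\|f1_S\|$ is negligible.*

*Proof.* Let $r=\lfloor\varepsilon^5n\rfloor$, and let $S'$ be the Hamming neighbourhood of $S$ of radius $2r$. Then
$$\mu(S')\le(n+1)^{2r}\mu(S)\le e^{-(\kappa-5\tau)n}.$$
Let $Q$ be multiplication by $1_{S'}$, and let $X=I-H/(\Lambda n)\succeq0$. By Lemma 11, $\|QXQ\|\le1-(\varepsilon^2+2\tau)/\Lambda$.

Put $y=f1_S$. By property 2, $X^ry=(QXQ)^ry$. Therefore
$$\Big(1-\frac{\varepsilon^2+\tau}\Lambda\Big)^r\|Py\|\le\|X^ry\|\le\Big(1-\frac{\varepsilon^2+2\tau}\Lambda\Big)^r\|y\|,$$
and so $\|Py\|\le e^{-r\tau/\Lambda}\|y\|$. Finally, $\|y\|^2=\langle y,f\rangle=\langle Py,f\rangle\le\|Py\|$. Hence $\|y\|\le e^{-r\tau/\Lambda}$, which is negligible. ∎

### 4.5 Sampling the cube

Let $N_0=2^{\lceil\varepsilon^2n\lceil\log n\rceil^2\rceil}$ and $\eta=G^{-2}$. Each of $D$, $G$ and $1/p$ is $N_0^{o(1)}$. Choose an integer $k\in[pN_0,2pN_0]$.

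Draw independent uniform points $a^1,\dots,a^{N_0}$ of the cube, with empirical measure $\hat\mu$. We claim that, with probability $1-o(1)$,
$$\big|\mathbb E_{\hat\mu}(f^2-t)_+-\mathbb E_\mu(f^2-t)_+\big|\le\eta\quad\text{for all unit }f\in V\text{ and all }t\in[0,D].\tag{3}$$

Indeed, $\|f\|_\infty\le\sqrt D\,\|f\|$ on $V$. So $(f(a)^2-t)_+$ lies in $[0,D]$, is $2D$-Lipschitz in $f$, and is 1-Lipschitz in $t$. It therefore suffices to obtain error $\eta/2$ on a net of $(O(D/\eta))^{D+1}$ pairs $(f,t)$. By Hoeffding's inequality each pair fails with probability at most $2\exp(-N_0\eta^2/(2D^2))$. A union bound proves (3).

For a probability measure $\nu$ on the cube, a unit $f\in V$ and $s\in[0,1]$,
$$\max\{\mathbb E_\nu[f^2h]:0\le h\le1,\ \mathbb E_\nu h\le s\}=\min_{0\le t\le D}\big(ts+\mathbb E_\nu(f^2-t)_+\big).\tag{4}$$
The inequality "$\le$" is immediate, and equality holds when $h$ selects the largest values of $f^2$ and $t$ is the cutoff. By (3), the quantity (4) differs by at most $\eta$ between $\nu=\mu$ and $\nu=\hat\mu$.

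Define $\mathcal E:V\to\mathbb R^{N_0}$ by $\mathcal Ef=(f(a^i)/\sqrt{N_0})_i$. For $\nu=\hat\mu$ and $s=j/N_0$, the quantity (4) is the sum of the $j$ largest squared entries of $\mathcal Ef$. Set
$$W=\mathcal E\mathcal E^*/(1+\eta).$$
Taking $t=0$ in (3) shows that $0\preceq W\preceq I$. Also, $(1+\eta)\lambda_j(W)$ is the maximum, over unit $f\in V$, of the sum of the $j$ largest squared entries of $\mathcal Ef$.

- **YES.** Since $k/N_0\ge p$, Lemma 10 gives $\lambda_k(W)\ge1-3\eta$.
- **NO.** For $\nu=\mu$ and $s=Gk/N_0$, an optimal $h$ in (4) is supported on a set of measure at most $2Gp+2^{-n}\le e^{-(\kappa-4\tau)n}$. Lemma 12 gives $\lambda_{Gk}(W)\le2\eta$.

Let $\Phi_0=I-W$. Then $I-2W\preceq\Phi_0^T\Phi_0\preceq I-W$. In the YES case some $k$-sparse unit vector has $\|\Phi_0x\|^2\le3\eta$. In the NO case $\delta_{Gk}(\Phi_0)\le4\eta$. Lemma 4 with $K=Gk$ now gives the two cases of Theorem 2, in the required shape, with gap $G$. For sparse PCA, pad $W$ with zeros to size $M\times M$.

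**Running time.** The reduction never enumerates the cube. On the characters $\chi_S$ of degree at most $w$, the operator $H$ is an explicit rational symmetric $D\times D$ matrix. Its spectral projection $P$ can be computed to $b$ bits in time $\mathrm{poly}(D,b)$. Then
$$(\mathcal E\mathcal E^*)_{ij}=N_0^{-1}\sum_{S,S'}P_{S,S'}\,\chi_S(a^i)\chi_{S'}(a^j).$$
So the reduction, followed by any polynomial-time distinguisher, decides 3SAT in randomized time
$$\mathrm{poly}(N_0)=2^{m^{1-2\theta+o(1)}}.$$

Finally, $\log M=n^{1-2\theta+o(1)}$ and $\log G=n^{1-10\theta+o(1)}$. If $\theta\le\zeta/10$, then $G\ge2^{(\log M)^{1-\zeta}}$ for large $n$, and a distinguisher contradicts randomized Almost-ETH. For a constant gap take $\theta=0.099$, so that $1-2\theta<0.81$. ∎

## 5. The optimal ratio: proof of Theorem 3

### 5.1 The algorithm

Let $Y=\Phi^T\Phi-I$, so that $\delta_k=\max_{|S|=k}\|Y_{S,S}\|$. Let $b$ be the largest Euclidean norm of a column of any such $Y_{S,S}$. It is found by sorting the off-diagonal entries of each column of $Y$ by magnitude. Comparing the operator norm with column norms and with the Frobenius norm gives $b\le\delta_k\le\sqrt k\,b$.

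### 5.2 Subsampling a graph

**Fact 13** (Manurangsi [M]). *Assume Almost-ETH and fix $\theta>0$. Given an $n$-vertex graph and an integer $K$, no polynomial-time algorithm distinguishes:*

- *YES: the graph has a $K$-clique.*
- *NO: every $K$ vertices span at most $\binom K2/g$ edges, where $g=2^{(\log n)^{1-\theta}}$.*

This is proved by a reduction from 3SAT, so it holds for randomized algorithms under randomized Almost-ETH.

Fix $\theta<1/2$. We may assume $K\ge\sqrt g$, since otherwise NO instances have no edges. Define:

- $h=\lfloor g^{1/10}\rfloor$ and $s=\lfloor K/h^3\rfloor$;
- $d$, the least integer with $h^d>n$;
- $k$, the largest integer with $2(k+1)^{d+1}\le h^2$;
- $r=d^2+1$ and $t=2(d+1)r$.

Then $\log k=\Theta((\log n)^{1-2\theta})$ and $t=O((\log n)^{3\theta})$.

Sample each vertex independently with probability $2k/K$. In the YES case the sample contains a $k$-clique with probability $1-o(1)$. For the NO case we use a fingerprint argument in the style of Kleitman and Winston [KW].

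**Lemma 14.** *In the NO case, with probability $1-o(1)$, every set of at most $k$ sampled vertices spans at most $tk$ edges.*

*Proof.* Call a vertex *heavy* for a vertex set $X$ if it has at least $|X|/h$ neighbours in $X$.

If $|X|\ge s$, then fewer than $s$ vertices are heavy for $X$. Otherwise take $s$ heavy vertices. By averaging, these vertices together with some $s$-subset of $X$ span at least
$$\frac{s^2}{2h}\ge\frac{K^2}{8h^7}>\binom K2\Big/g$$
edges. This is impossible, since $2s\le K$.

Let $\Gamma(J)$ be the common neighbourhood of $J$ in the original graph, with $\Gamma(\emptyset)$ the whole vertex set. For $|T|\le k$, define
$$Z(T)=\bigcup\{\Gamma(J):J\subseteq T,\ |J|\le d,\ |\Gamma(J)|<s\}.$$
Then $|Z(T)|\le(k+1)^ds$ and $Z(\emptyset)=\emptyset$.

A fixed set of at most $(k+1)^ds$ vertices contains at most $1/h$ sampled vertices in expectation. So it contains $j$ or more with probability at most $h^{-j}$. Hence both statements below hold with probability $1-O(1/h)$.

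- **(a)** If $|J|\le d$ and $|\Gamma(J)|\ge s$, then fewer than $r$ sampled vertices are heavy for $\Gamma(J)$. The union bound is over at most $(n+1)^d\le h^{d^2}$ sets $J$.
- **(b)** If $1\le|T|\le k$, then $Z(T)$ contains fewer than $(d+1)|T|$ sampled vertices. The union bound is $\sum_{j\ge1}n^jh^{-(d+1)j}=O(1/h)$.

Assume (a) and (b). Any $r$ sampled vertices contain a set $J$ with $|J|\le d$ and $|\Gamma(J)|<s$. To find it, start from $J=\emptyset$. While $|\Gamma(J)|\ge s$, use (a) to add one of the $r$ vertices that is not heavy for $\Gamma(J)$. Each step shrinks $\Gamma(J)$ by a factor of more than $h$, so there are at most $d$ steps. Consequently, a vertex with at least $r$ neighbours in a sampled set $T$ belongs to $Z(T)$.

Suppose a nonempty sampled set $F$ with $|F|\le k$ induces minimum degree at least $t$. Form $T\subseteq F$ by keeping each vertex independently with probability $1/(2(d+1))$. A binomial variable with integer mean $r$ has median $r$. So each vertex of $F$ has at least $r$ neighbours in $T$ with probability at least $1/2$. Therefore
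$$\mathbb E|F\cap Z(T)|\ge|F|/2=(d+1)\,\mathbb E|T|,$$
which contradicts (b).

Thus every such $F$ has a vertex of degree below $t$. Deleting these vertices one at a time proves the lemma. ∎

### 5.3 Completing the proof

Let $A$ be the $n\times n$ adjacency matrix of the sampled graph, with unsampled vertices left isolated. Put $\Phi=I+A/(2n^2)$, a rational variant of the Cholesky reduction in [KZ]. Then
$$n^2(\Phi^T\Phi-I)=A+A^2/(4n^2),$$
and the last term has norm at most $1/4$.

With probability $1-o(1)$, in the YES case $n^2\delta_k\ge k-5/4$. In the NO case, Lemma 14 and the Frobenius bound give $n^2\delta_k\le\sqrt{2tk}+1/4$. The ratio is $\Omega(\sqrt{k/t})$, and $t=O((\log k)^{3\theta/(1-2\theta)})$. Taking $\theta$ small in terms of $\zeta$ proves the theorem. ∎

The same graphs show that, under randomized Almost-ETH, Densest $k$-Subgraph has no polynomial-time $O(k/(\log k)^\zeta)$-approximation for any $\zeta>0$.

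## References

- [A] A. Anshu, *Concentration bounds for quantum states with finite correlation length on quantum spin lattice systems*, New J. Phys., 2016.
- [AIM] S. Aaronson, R. Impagliazzo, D. Moshkovitz, *AM with multiple Merlins*, CCC 2014.
- [B] V. Bhattiprolu, *Inapproximability of $\ell_1\to\ell_2$ subspace distortion*, arXiv:2611.22531.
- [BDDW] R. Baraniuk, M. Davenport, R. DeVore, M. Wakin, *A simple proof of the restricted isometry property for random matrices*, Constr. Approx., 2008.
- [BDMS] A. Bandeira, E. Dobriban, D. Mixon, W. Sawin, *Certifying the restricted isometry property is hard*, arXiv:1204.1580.
- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford, 2013.
- [BRS] J. Briët, O. Regev, R. Saket, *Tight hardness of the non-commutative Grothendieck problem*, Theory of Computing 13(15), 2017.
- [CPR] S. O. Chan, D. Papailiopoulos, A. Rubinstein, *On the worst-case approximability of sparse PCA*, arXiv:1507.05950.
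- [D] I. Dinur, *The PCP theorem by gap amplification*, J. ACM, 2007.
- [DKWB] Y. Ding, D. Kunisky, A. Wein, A. Bandeira, *The average-case time complexity of certifying the restricted isometry property*, arXiv:2005.11270.
- [GRSW] V. Guruswami, P. Raghavendra, R. Saket, Y. Wu, *Bypassing UGC from some optimal geometric inapproximability results*, SODA 2012.
- [KW] D. Kleitman, K. Winston, *On the number of graphs without 4-cycles*, Discrete Math., 1982.
- [KZ] P. Koiran, A. Zouzias, *Hidden cliques and the certification of the restricted isometry property*, arXiv:1211.0665.
- [M] P. Manurangsi, *Almost-polynomial ratio Almost-ETH-hardness of approximating Densest $k$-Subgraph*, arXiv:1611.05991, version of October 2026.
- [MIT] MIT Hardness Group et al., *ETH is dead, long live SH*, arXiv:2611.02650.
- [NW] A. Natarajan, Y. Wu, *Computational complexity of certifying restricted isometry property*, arXiv:1406.5791.
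- [PS] Y. Polyanskiy, A. Samorodnitsky, *Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube*, J. Funct. Anal., 2019.
- [PY] C. Papadimitriou, M. Yannakakis, *Optimization, approximation, and complexity classes*, JCSS, 1991.
- [S] A. Samorodnitsky, *A modified logarithmic Sobolev inequality for the Hamming cube and some applications*, preprint, 2008.
- [TP] A. Tillmann, M. Pfetsch, *The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing*, arXiv:1205.2081.
- [W] J. Weed, *Approximately certifying the restricted isometry property is hard*, arXiv:1704.00468.
- [WBP] T. Wang, Q. Berthet, Y. Plan, *Average-case hardness of RIP certification*, arXiv:1605.09646.
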